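\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\bf\Large Quasi-invariants of the Macdonald--Ruijsenaars system for arbitrary $q$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
\noindent The algebra of $q$-deformed $m$-quasi-invariants of the symmetric
group $S_n$ is known to be a flat deformation of the usual quasi-invariants
outside an unspecified countable set of values of $q$. We determine this set.
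It is finite and consists of the roots of unity whose order $p$ satisfies
$p\le n\min(r,p-1-r)$, where $r$ is the residue of $m$ modulo $p$. For every
other $q$ the algebra is Gorenstein and free over the symmetric polynomials.
All the values of $q$ for which it is Cohen--Macaulay are found as well. The
proof has parallels with the argument of Feigin and Veselov for the deformed
Calogero--Moser systems.
\end{abstract}

\section{Introduction}

The Macdonald--Ruijsenaars operator \cite{R,Mac}
\begin{equation}\label{MR}
\sum_{i=1}^n\ \prod_{j\ne i}\frac{q^{-m}x_i-x_j}{x_i-x_j}\;\Gamma_i,
\qquad \Gamma_i:\ x_i\mapsto qx_i,
\end{equation}
is a difference analogue of the Calogero--Moser Hamiltonian. Chalykh \cite{Ch}
discovered that for $m\in\Z_{\ge0}$ it has many more integrals than for general
$m$. Besides the symmetric polynomials, an integral corresponds to every
polynomial $f(x_1,\dots,x_n)$ such that
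\begin{equation}\label{def}
f-s_{ij}f\quad\mbox{is divisible by}\quad
\Delta_{ij}=\prod_{k=-m}^m(x_i-q^kx_j)
\end{equation}
for all transpositions $s_{ij}$. Such polynomials are called {\it $q$-deformed
$m$-quasi-invariants}. They form a graded algebra $Q_{m,q}$, which is defined
for any $q\in\C^*$.

At $q=1$ one gets the algebra $Q_m$ of quasi-invariants introduced by Chalykh
and Veselov \cite{CV}. It is Gorenstein and free over the symmetric
polynomials, as was conjectured in \cite{FV1} and proved by Etingof and
Ginzburg \cite{EG}. Its Poincar\'e series was computed by Felder and Veselov
\cite{FeV}, see also \cite{BEG}.

The conditions (\ref{def}) are heavily overdetermined, and one may ask for
which $q$ the algebra $Q_{m,q}$ has the same Poincar\'e series as $Q_m$. The
remaining values of $q$ will be called {\it exceptional}. Braverman, Etingof
and Finkelberg \cite{BEF} proved, using cyclotomic double affine Hecke
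algebras, that the exceptional set is at most countable. Their argument deforms
the case $q=1$ and does not identify this set. Wang \cite{Wa}, building on the
work of Ren and Xu \cite{RX} in positive characteristic, showed that for
$n\ge3$ some roots of unity are exceptional, and studied the case $n=3$ in
detail. As far as we know, for general $n$ it has remained open whether the
exceptional set is finite, and even whether it consists of roots of unity.

In this paper we find the exceptional set for all $m$ and $n$. For a root of
unity $q$ of order $p$ put
\begin{equation}\label{mu}
\mu=\min(r,\,p-1-r),\qquad r\equiv m \pmod p,\quad 0\le r<p .
\end{equation}
The main result (Theorem \ref{main}) is that {\it $q$ is exceptional if and
only if it is a root of unity with $p\le n\mu$.} In particular, the order of an
exceptional value never exceeds $mn$. We also show (Theorem \ref{CM}) that
$Q_{m,q}$ fails to be Cohen--Macaulay exactly when $n\ge4$ and $q$ is a root of
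unity with $2\mu+2\le p\le n\mu$, and that it is Gorenstein in all other cases.

The proof has parallels with the work of Feigin and Veselov \cite{FV} on
the deformed Calogero--Moser systems. There freeness is deduced from the fact
that a holonomic system has a full set of quasi-invariant polynomial solutions.
The solutions are continued from generic values of the spectral parameter to
the degenerate one. Everything then depends on one non-vanishing statement,
which is proved by contradiction from the system itself and the Hartogs
theorem. Here $q$ is analogous to the spectral parameter, and the determinant of
a matrix of solutions to the value of the Baker--Akhiezer function at
the origin. At roots of unity a difference system has non-constant periodic
factors in its solutions, and an additional argument is needed. It is supplied
by the unitarity of the monodromy of the Knizhnik--Zamolodchikov (KZ) system
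with the coupling $m/p<1/n$, which explains the bound $mn$. The flatness
theorem of \cite{BEF} is not used.

\section{Vector-valued quasi-invariants}

Throughout the paper $n\ge2$, $W=S_n$, $N=n(n-1)/2$, $R=\C[x_1,\dots,x_n]$ and
$\Lambda=R^W$. Since $\Delta_{ji}=-\Delta_{ij}$, the algebra $Q=Q_{m,q}$ is
stable under $W$, and the polynomial $\Delta=\prod_{i<j}\Delta_{ij}$ is
antisymmetric. We have $\Lambda\subset Q\subset R$. Hence $Q$ is a finite
$\Lambda$-module, and it is Cohen--Macaulay if and only if this module is free.

Let $V$ be a finite-dimensional $W$-module, with $w$ acting by the operator
$\sigma_w$. The group acts on $V$-valued functions by
$$
(wF)(x_1,\dots,x_n)=\sigma_wF(x_{w(1)},\dots,x_{w(n)}).
$$
Denote by $V^\pm_{ij}$ the eigenspaces of $\sigma_{ij}=\sigma_{s_{ij}}$ with
eigenvalues $\pm1$, and put $e=\dim V^-_{ij}$. When the pair $i,j$ is fixed,
$F^\pm$ stand for the corresponding components of $F$.

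Let $V_\lambda$ be the irreducible module labelled by a partition $\lambda$,
let $\lambda'$ be the conjugate partition, and put
$b_\lambda=\sum(i-1)\lambda_i$. The central element
$\sum_{i<j}(1-\sigma_{ij})$ acts on $V_\lambda$ by the scalar
\begin{equation}\label{kappa}
\kappa_\lambda=\frac{2Ne}{\dim V_\lambda}=N+b_\lambda-b_{\lambda'} .
\end{equation}

Following the idea of Berest and Chalykh \cite{BC}, we replace $Q$ by modules
over the whole ring $R$. Put
$$
\delta_{ij}=\prod_{k=1-m}^m(x_i-q^kx_j),\qquad i<j,
$$
and define
\begin{align*}
\cC(V)&=\{F\in R\otimes V:\ (1-\sigma_{ij})F\ \mbox{ is divisible by }
\Delta_{ij}\ \mbox{ for all } i<j\},\\
\cS(V)&=\{F\in R\otimes V:\ (1-\sigma_{ij})F\ \mbox{ is divisible by }
\delta_{ij}\ \mbox{ for all } i<j\}.
\end{align*}
These are analogues of the modules of logarithmic vector fields for the Catalan
and Shi arrangements. A link between such modules and quasi-invariants was
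found in \cite{AEFY}.

Both modules are determined by their localizations in codimension one. Let
$g_{ij}$ be $\Delta_{ij}$ or $\delta_{ij}$ respectively, and let $R_\ell$ be
the local ring of the prime ideal generated by an irreducible polynomial
$\ell$. The $g_{ij}$ are pairwise coprime. So the localization at $\ell$ equals
\begin{equation}\label{local}
R_\ell V^+_{ij}\oplus g_{ij}R_\ell V^-_{ij}\quad\mbox{if }\ \ell=x_i-q^kx_j,
\qquad\quad R_\ell V\quad\mbox{for all other primes},
\end{equation}
and a rational vector function belongs to the module if and only if it belongs
to all of (\ref{local}). This gives a version of Saito's criterion \cite{Sa}.

\begin{lemma}\label{saito}
Let $F_1,\dots,F_d$, $d=\dim V$, be elements of one of the modules $\cC(V)$,
$\cS(V)$. Then $\det(F_1,\dots,F_d)$ is divisible by $\prod_{i<j}g_{ij}^{\,e}$.
The elements form a basis if and only if the quotient is a nonzero constant.
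\end{lemma}

\proof In a basis of eigenvectors of $\sigma_{ij}$ the matrix
$(F_1,\dots,F_d)$ has $e$ rows divisible by $g_{ij}$, which proves the first
claim. If the quotient is a nonzero constant, then the first claim and Cramer's
rule express any element of the module through the $F_a$ with polynomial
coefficients. The converse follows from (\ref{local}). \qed

The module $\cC(V)$ is stable under $W$. On an invariant function $\sigma_{ij}$
acts as the interchange of $x_i$ and $x_j$, therefore
\begin{equation}\label{iso}
M(V):=\cC(V)^W=(Q\otimes V)^W,\qquad
Q\cong\bigoplus_\lambda M(V_\lambda)\otimes V_\lambda .
\end{equation}

\begin{prop}\label{descent}
The multiplication map $R\otimes_\Lambda M(V)\to\cC(V)$ is an isomorphism.
Consequently, $Q$ is Cohen--Macaulay if and only if all the $R$-modules
$\cC(V)$ are free.
\end{prop}

\proof The map is injective, because $R$ is free over $\Lambda$ and
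$\C(x)\otimes V$ has a basis of invariant elements over $\C(x)$. Put
$\Alt=\sum_w\sgn(w)w$ and $v=\prod_{i<j}(x_i-x_j)$. The $\Lambda$-bilinear form
$\Alt(fg)/v$ on $R$ is well known to be perfect. If $\{f_k\}$, $\{f^k\}$ are
dual bases, then
$$
F=\sum_k f_k\,\frac{\Alt(f^kF)}{v}
$$
for any $F\in\C(x)\otimes V$, as one sees by expanding $F$ in an invariant
basis. Let $F\in\cC(V)$ and $G=\Alt(f^kF)$. Since $s_{ij}G=-G$, both $G^+$ and
$G^-/\Delta_{ij}$ are antisymmetric in $x_i,x_j$, hence divisible by $x_i-x_j$.
By (\ref{local}) the invariant function $G/v$ lies in $\cC(V)$, which proves
surjectivity. The last claim follows from (\ref{iso}), since $M(V)$ is a graded
direct summand of $\cC(V)$ over $\Lambda$. \qed

We will also use the following {\it semicontinuity}. The polynomial $g_{ij}$ is
monic in $x_i$. Hence each homogeneous component of $\cS(V)$ or $M(V)$ is the
kernel of a matrix with entries in $\C[q^{\pm1}]$, and its dimension at any
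$q\in\C^*$ is at least its dimension for generic $q$.

\section{Hecke operators and the KZ system}

Put $t=q^m$, $s_i=s_{i,i+1}$ and $\gamma=s_1s_2\cdots s_{n-1}$. Consider
Cherednik's operators \cite{Che} on $V$-valued rational functions:
$$
T_i=1-a_i(1-s_i),\quad a_i=\frac{x_i-tx_{i+1}}{x_i-x_{i+1}},
\qquad \pi=\Gamma_1^{-1}\gamma .
$$
Explicitly, $(\pi F)(x)=\sigma_\gamma F(x_2,\dots,x_n,q^{-1}x_1)$. The $T_i$
satisfy the braid relations and $(T_i-1)(T_i+t)=0$, so that
$T_i^{-1}=1-t^{-1}a_i(1-s_i)$. We also need the operator
$$
D=x_1^{-1}\left(\pi-T_1^{-1}T_2^{-1}\cdots T_{n-1}^{-1}\right),
$$
which is a version of the $q$-Dunkl operators of \cite{BF,BEF}. The operators
$T_i$ and $\pi$ preserve the degree, and $D$ lowers it by one.

\begin{lemma}\label{stable}
The module $\cS(V)$ is stable under $T_i^{\pm1}$, $\pi$ and $D$. This holds for
all $q\in\C^*$, and also over the field $\C(q)$ with $q$ an indeterminate.
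\end{lemma}

\proof Let $F\in\cS(V)$ and $G=a_i(1-s_i)F$. Fix the pair $i,i+1$, write
$\delta=\delta_{i,i+1}$ and $F^-=\delta f$, and denote the interchange of
$x_i,x_{i+1}$ by a bar. Since $(x_i-tx_{i+1})\bar\delta=(tx_i-x_{i+1})\delta$,
we have
\begin{equation}\label{G}
G^+=a_i\bigl(F^+-\overline{F^+}\,\bigr),\qquad
G^-=\delta\;\frac{(x_i-tx_{i+1})f+(tx_i-x_{i+1})\bar f}{x_i-x_{i+1}} .
\end{equation}
The last numerator vanishes at $x_i=x_{i+1}$. So $G$ is a polynomial satisfying
the condition for this pair. The other pairs $k<l$ are permuted by $s_i$ with
the order preserved. Hence their conditions hold for $s_iF$, and therefore for
$G$, because $x_i-x_{i+1}$ is coprime to $\delta_{kl}$. This settles
$T_i^{\pm1}$.

The function $(1-\sigma_{\gamma(k)\gamma(l)})\pi F=\pi(1-\sigma_{kl})F$ is
divisible by $\delta_{k+1,l+1}$ if $k<l<n$. If $l=n$, it is divisible by
$\prod_{j=1-m}^m(x_{k+1}-q^{j-1}x_1)$, which is proportional to
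$\delta_{1,k+1}$. Thus $\pi F\in\cS(V)$.

On the hyperplane $x_i=0$ we have $a_i=t$, and so $T_i^{-1}F=s_iF$ there.
Applying this for $i=1,\dots,n-1$ in turn, we get
$T_1^{-1}\cdots T_{n-1}^{-1}F=\gamma F=\pi F$ on $x_1=0$. Hence $DF$ is a
polynomial. It lies in $\cS(V)$, since $x_1$ is coprime to all $\delta_{ij}$.
\qed

Let $E$ be a homogeneous component of $\cS(V)$, and let $\Phi(x)$ be a matrix
whose columns form a basis of $E$. We have $s_i=1-a_i^{-1}(1-T_i)$, and the
group generated by $\pi$ and the $s_i$ contains all the shifts $\Gamma_k$. So
by Lemma \ref{stable} the matrix $\Phi$ satisfies a system of difference
equations
\begin{equation}\label{sys}
\Gamma_k\Phi=\Phi\,A_k(x),\qquad s_i\Phi=\Phi\,B_i(x)
\end{equation}
with rational matrices $A_k$, $B_i$. For the component of lowest degree, which
is killed by $D$, this is a $q$-analogue of the KZ system
\begin{equation}\label{KZ}
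\frac{\partial\psi}{\partial x_i}=
c\sum_{j\ne i}\frac{1-\sigma_{ij}}{x_i-x_j}\,\psi,\qquad i=1,\dots,n .
\end{equation}
The latter defines a flat $W$-equivariant connection on the trivial bundle with
fibre $V$ over $X=\C^n\setminus\bigcup\{x_i=x_j\}$. We need two classical facts
about it.

\begin{theorem}\label{known}
Let $V=V_\lambda$.
\begin{enumerate}
\item {\rm\cite{O,FeV}} If $c\in\Z$, then the solutions of {\rm(\ref{KZ})} are
single-valued and form a $W$-module isomorphic to $V_\lambda$.
\item {\rm\cite{K,We}} If $0<c<1/n$, then the monodromy representation of
$\pi_1(X)$ is irreducible and preserves a positive definite Hermitian form.
\end{enumerate}
\end{theorem}

Let us recall how the second part follows from the cited papers. The generators
$g_i$ of the braid group $\pi_1(X/W)$ act with
$(g_i-1)(g_i+\exp(2\pi\sqrt{-1}\,c))=0$. This Hecke algebra is semisimple for
$0\le c<1/n$, so the monodromy is its irreducible module deforming $V_\lambda$.
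The orthogonal form of this module \cite{We} is unitary, because
$\sin(\pi cj)>0$ for $1\le j\le n$. For $c\ne0$ each $g_i$ is a linear
combination of $1$ and $g_i^2$, so the module remains irreducible over
$\pi_1(X)$.

\begin{prop}\label{exist}
For every $q\in\C^*$ the module $\cS(V_\lambda)$ contains a nonzero element of
degree $m\kappa_\lambda$. For $q=1$ it has a basis formed by the columns of a
matrix $\Psi_m(x)\in R\otimes{\rm End}\,V_\lambda$, homogeneous of degree
$m\kappa_\lambda$, such that multiplication by $\Psi_m$ commutes with $W$.
\end{prop}

\proof First let $q$ be an indeterminate, and let $E$ be the nonzero component
of $\cS(V_\lambda)$ of the lowest degree $l$. Then $DE=0$. Let $E_1$ be the set
of values at $q=1$ of those elements of $E$ which are regular at $q=1$. This is
a nonzero subspace of the module $\cS(V_\lambda)$ for $q=1$. It is stable under
$W$, because $T_i=s_i$ at $q=1$.

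Put $q=1+\varepsilon$. Modulo $\varepsilon^2$ we have
$$
\pi=(1-\varepsilon x_1\partial_1)\gamma,\qquad
T_i^{-1}=\Bigl(1-\frac{\varepsilon m\,x_i}{x_i-x_{i+1}}(1-s_i)\Bigr)s_i ,
$$
which gives
$$
D=-\varepsilon\,\nabla_1\gamma+O(\varepsilon^2),\qquad
\nabla_i=\partial_i-m\sum_{j\ne i}\frac1{x_i-x_j}(1-s_{ij}).
$$
Hence $E_1$ is killed by the Dunkl operator $\nabla_1$, and by symmetry it is
killed by all $\nabla_i$.

Choose an irreducible submodule $V_\nu\subset E_1$ and regard the inclusion as
a polynomial map $\Psi(x):V_\nu\to V_\lambda$. It satisfies
$w(\Psi\xi)=\Psi\sigma_w\xi$ for $\xi\in V_\nu$, so the equations
$\nabla_i(\Psi\xi)=0$ read
$$
\partial_i\Psi=m\,\Psi\sum_{j\ne i}\frac{1-\sigma_{ij}}{x_i-x_j}.
$$
Transpose with respect to invariant bilinear forms. We obtain a nonzero $W$-map
$\eta\mapsto\Psi^{\top}\eta$ from $V_\lambda$ to the space of $V_\nu$-valued
solutions of (\ref{KZ}) with $c=m$. By Theorem \ref{known} we have
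$\nu=\lambda$, and $\Psi^\top$ is a fundamental matrix, so $\det\Psi\ne0$.
Multiplying (\ref{KZ}) by $x_i$ and summing over $i$ gives $l=m\kappa_\lambda$.

The first claim now follows by semicontinuity. By (\ref{kappa}) the degree of
$\det\Psi$ is $2mNe$, so Lemma \ref{saito} gives the second claim with
$\Psi_m=\Psi$. \qed

\section{Structure of the rings for regular $q$}

Let us call $q$ {\it regular} (for the multiplicity $m$) if either $q=1$, or
$q^j\ne1$ for $1\le j\le mn$. For $m=0$ we have $Q=R$, and the results of this
section are classical, so in the proofs we assume $m\ge1$.

Proposition \ref{exist} provides a polynomial solution of (\ref{sys}) for every
$q$, but at a special value of $q$ its rank might drop. The following statement
excludes this. It plays the role which the inequality $\psi(0,0)\ne0$ for the
Baker--Akhiezer function has in \cite{FV}.

\begin{prop}\label{nonzero}
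If $q$ is regular, then $\cS(V_\lambda)$ contains $d=\dim V_\lambda$ elements
of degree $m\kappa_\lambda$ with nonzero determinant. They form a basis of
$\cS(V_\lambda)$ over $R$.
\end{prop}

For roots of unity the proof requires an inequality, which is a form of the
stability of unitary parabolic bundles due to Mehta and Seshadri \cite{MS}. We
prove it directly.

Let $V=V_\lambda$ and $0<k<d$. Let $\omega(u)$, $u\in\C^n$, be a homogeneous
polynomial of degree $b$ with values in the decomposable elements of
$\bigwedge^kV$, whose coordinates have no common factor. Outside a set of
codimension two it defines a $k$-dimensional subspace $\cN_u\subset V$. Denote
by $\epsilon_{ij}$ the rank of the projection $\cN_u\to V^-_{ij}$ at a generic
point of the hyperplane $u_i=u_j$.

\begin{lemma}\label{ineq}
For $0<c<1/n$ one has
$\ b+2c\sum_{i<j}\epsilon_{ij}>kc\,\kappa_\lambda$.
\end{lemma}

\proof Write (\ref{KZ}) in the variables $u$. By Theorem \ref{known} the bundle
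$X\times V$ has a Hermitian metric $\|\cdot\|_u$ in which all local solutions
have constant length. Extend it to $\bigwedge^kV$ and put
$$
\varphi(u)=\log\|\omega(u)\|_u+2c\sum_{i<j}\epsilon_{ij}\log|u_i-u_j| .
$$
In a local orthonormal frame of solutions the coordinates of $\omega$ are
holomorphic. Therefore $\varphi$ is plurisubharmonic on $X$.

Consider a generic point of the hyperplane $\alpha:=u_i-u_j=0$. The exponents
of (\ref{KZ}) there are $0$ and $2c$, with $0<2c<1$. So there is a fundamental
matrix $H(u)\,\alpha^{c(1-\sigma_{ij})}$, where $H$ is holomorphic, invertible,
and commutes with $\sigma_{ij}$ on the hyperplane. Hence near this point
$$
\|\xi\|_u\le{\rm const}\cdot\bigl(|\xi|+|\alpha|^{-2c}|\xi^-|\bigr),
\qquad \xi\in V,
$$
for a fixed norm $|\cdot|$ on $V$. Locally we can write
$\omega=\xi_1\wedge\dots\wedge\xi_k$ with holomorphic $\xi_a$ such that
$\xi_a^-=0$ on the hyperplane for $a>\epsilon_{ij}$. Then
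$$
\|\omega\|_u\le\prod_a\|\xi_a\|_u\le{\rm const}\cdot|\alpha|^{-2c\epsilon_{ij}},
$$
and $\varphi$ is bounded above near the point. Thus $\varphi$ extends to a
plurisubharmonic function outside an algebraic set of codimension two. By the
Hartogs-type theorem of Grauert and Remmert \cite{GR} such sets are removable
for plurisubharmonic functions, so $\varphi$ extends to $\C^n$.

The solutions of (\ref{KZ}) are homogeneous of degree $c\kappa_\lambda$.
Therefore, for $u\in X$ and $s>0$,
$$
\varphi(su)=\varphi(u)+\rho\log s,\qquad
\rho=b+2c\sum_{i<j}\epsilon_{ij}-kc\,\kappa_\lambda .
$$
Since $\varphi$ is bounded above near the origin, $\rho\ge0$. Suppose that
$\rho=0$. Then $\varphi$ is bounded above on $\C^n$, hence constant, and so
$\log\|\omega\|_u$ is pluriharmonic on $X$. In a local orthonormal frame of
solutions $\omega$ defines a holomorphic map to a projective space, and the
pull-back of the Fubini--Study form under this map vanishes. Hence the map is
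constant. This means that the subspaces $\cN_u$ form a flat subbundle, contrary
to the irreducibility of the monodromy. Thus $\rho>0$. \qed

\noindent{\bf Proof of Proposition \ref{nonzero}.} The case $q=1$ is contained
in Proposition \ref{exist}, so let $q\ne1$. Let $E\ne0$ be the component of
$\cS(V)$, $V=V_\lambda$, of degree $m\kappa_\lambda$. Let $\cN$ be its span over
$\C(x)$, and choose a basis $F_1,\dots,F_k\in E$ of $\cN$. Suppose that $k<d$.
Write
$$
F_1\wedge\dots\wedge F_k=g\,\Omega,
$$
where $g\in R$ and the coordinates of $\Omega\in R\otimes\bigwedge^kV$ have no
common factor. Both $g$ and $\Omega$ are homogeneous, and $\Omega$ is
determined by $\cN$ up to a constant.

By (\ref{sys}) the space $\cN$ is stable under $W$ and under all $\Gamma_j$. So
$\Omega$ is an eigenvector of each $\Gamma_j$. The eigenvalue equals $1$,
because $\Omega$ is not divisible by $x_j$. If $q$ is not a root of unity, it
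follows that $\Omega$ is constant. Then $\cN$ is spanned by a proper nonzero
submodule of $V$, which is impossible.

If $q$ has order $p>mn$, it follows that
$\Omega(x)=\omega(x_1^p,\dots,x_n^p)$ with $\omega$ as in Lemma \ref{ineq}. Fix
a pair $i<j$, put $\epsilon=\epsilon_{ij}$, and consider the components in
$\bigwedge^{k-\epsilon}V_{ij}^+\otimes\bigwedge^\epsilon V_{ij}^-$. The
component of $F_1\wedge\dots\wedge F_k$ is divisible by
$\delta_{ij}^\epsilon$. By the definition of $\epsilon$, the component of
$\omega$ does not vanish identically on $u_i=u_j$. So the component of $\Omega$
does not vanish identically on any hyperplane $x_i=q^sx_j$. Therefore
$\delta_{ij}^{\epsilon}$ divides $g$. Comparing the degrees, we get
$$
km\kappa_\lambda\ge pb+2m\sum_{i<j}\epsilon_{ij},
$$
which contradicts Lemma \ref{ineq} with $c=m/p$.

Thus $k=d$. The determinant of $F_1,\dots,F_d$ is nonzero and has degree
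$dm\kappa_\lambda=2mNe$, so these elements form a basis by Lemma \ref{saito}.
\qed

We can now return to the quasi-invariants. Recall \cite{Mac} that the
Poincar\'e series of $(R\otimes V_\lambda)^W$ is $z^{b_\lambda}/h_\lambda(z)$,
where $h_\lambda(z)=\prod(1-z^h)$ and the product is taken over the hook
lengths of $\lambda$.

\begin{theorem}\label{regular}
If $q$ is regular, in particular if $q$ is not a root of unity, then $Q_{m,q}$
is a free $\Lambda$-module, and the Poincar\'e series of $M(V_\lambda)$ equals
\begin{equation}\label{series}
z^{m\kappa_\lambda+b_\lambda}/h_\lambda(z).
\end{equation}
\end{theorem}

\proof For regular $q$ either $t=1$, or $t^j\ne1$ for $1\le j\le n$. We claim
first that
$$
M(V)=\{F\in\cS(V):\ T_iF=F\ \mbox{ for all } i\}.
$$
The condition $T_iF=F$ is equivalent to $s_iF=F$, so the left side is contained
in the right side. Conversely, for an invariant $F\in\cS(V)$ formula (\ref{G})
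gives
$$
(x_i-tx_{i+1})f=-(tx_i-x_{i+1})\bar f .
$$
If $t^2\ne1$, the two linear factors are coprime, and if $t=1$, then $f$ is
antisymmetric. In both cases $tx_i-x_{i+1}$ divides $f$, that is,
$\Delta_{i,i+1}$ divides $F^-$. The conditions for the other pairs follow from
the invariance of $F$.

Define $T_w$ by a reduced decomposition of $w$, and let $|w|$ be its length.
The number
$\sum_wt^{-|w|}=\prod_{j=1}^n(1+t^{-1}+\dots+t^{1-j})$ is nonzero, so the Hecke
symmetrizer
$$
\Pi=\Bigl(\sum_wt^{-|w|}\Bigr)^{-1}\sum_wt^{-|w|}T_w
$$
is defined. It is a $\Lambda$-linear projector of $\cS(V_\lambda)$ onto
$M(V_\lambda)$ preserving the degree. By Proposition \ref{nonzero} the module
$M(V_\lambda)$ is a graded direct summand of a free $\Lambda$-module, and hence
is free.

By the same proposition the dimension of each homogeneous component of
$\cS(V_\lambda)$ is the same for all regular $q$. These components therefore
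form a vector bundle over the set of regular $q$. This set is connected, being
cofinite in $\C^*$. The projector $\Pi$ depends continuously on $q$, so its
rank is constant, and it is enough to compute the series at $q=1$. There
$M(V_\lambda)=\Psi_m\cdot(R\otimes V_\lambda)^W$ by Proposition \ref{exist},
which gives (\ref{series}). \qed

\section{Poincar\'e series at roots of unity}

In this section we find all the values of $q$ for which the Poincar\'e series
of $Q_{m,q}$ is given by the Felder--Veselov formula
\begin{equation}\label{FeV}
\sum_\lambda\dim V_\lambda\;\frac{z^{m\kappa_\lambda+b_\lambda}}{h_\lambda(z)} .
\end{equation}

\begin{theorem}\label{main}
The Poincar\'e series of $Q_{m,q}$ differs from {\rm(\ref{FeV})} if and only if
$q$ is a root of unity whose order $p$ satisfies $p\le n\mu$, where $\mu$ is
defined by {\rm(\ref{mu})}.
\end{theorem}

The proof rests on a reduction of the multiplicity $m$ to $\mu$. It combines
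the substitution $x_i\mapsto x_i^p$, which was used to construct
quasi-invariants in \cite{RX,Wa}, with a shift of multiplicities similar to
Yoshinaga's \cite{Y}. From now on we indicate the multiplicity in the notation.
Note that $2\mu+1\le p$.

\begin{prop}\label{period}
Let $q$ have order $p$. Put $\tilde\lambda=\lambda$ if $\mu=r$, and
$\tilde\lambda=\lambda'$ otherwise. There is a $W$-equivariant isomorphism of
$R$-modules $\cC_\mu(V_{\tilde\lambda})\to\cC_m(V_\lambda)$ which raises the
degree by
$$
(m\kappa_\lambda+b_\lambda)-(\mu\kappa_{\tilde\lambda}+b_{\tilde\lambda}).
$$
\end{prop}

\proof For negative $l$ put $\Delta^{(l)}_{ij}=1/\Delta_{ij}^{(-1-l)}$, and
define $\cC_l(V)\subset\C(x)\otimes V$ by the local conditions (\ref{local}).
For all integers $l$ we have
$\Delta_{ij}^{(l)}=(x_i-q^lx_j)(x_i-q^{-l}x_j)\Delta_{ij}^{(l-1)}$, whence
\begin{equation}\label{shift}
\Delta_{ij}^{(l+p)}=(x_i^p-x_j^p)^2\Delta_{ij}^{(l)} .
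\end{equation}
Write $m=l+kp$ with $k\ge0$, where $l=\mu$ if $\mu=r$, and $l=-1-\mu$
otherwise. Since $2\mu+1\le p$, all zeros and poles of $\Delta_{ij}^{(l)}$ are
simple.

Let $\Psi_k$ be the matrix from Proposition \ref{exist}. We claim that
\begin{equation}\label{gauge}
\cC_m(V_\lambda)=\Psi_k(x_1^p,\dots,x_n^p)\;\cC_l(V_\lambda).
\end{equation}
It is enough to check this over each $R_\ell$. The determinant of $\Psi_k(u)$
is proportional to $\prod(u_i-u_j)^{2ke}$, so only the primes
$\ell=x_i-q^sx_j$ need attention. Let $P^\pm$ be the projectors onto
$V^\pm_{ij}$. Then
$$
\Psi_k(u)=\bigl(P^++(u_i-u_j)^{2k}P^-\bigr)B(u),
$$
where $B$ is a polynomial matrix and $\det B$ is not divisible by $u_i-u_j$. By
equivariance $B$ commutes with $\sigma_{ij}$ on the hyperplane $u_i=u_j$. Hence
$B(x_1^p,\dots,x_n^p)$ is invertible over $R_\ell$ and block diagonal modulo
$\ell$. It therefore maps $R_\ell V^+_{ij}\oplus\ell^aR_\ell V^-_{ij}$ onto
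itself for $a=-1,0,1$. Together with (\ref{shift}) this proves (\ref{gauge}).

The isomorphism (\ref{gauge}) is equivariant and raises the degree by
$(m-l)\kappa_\lambda$, which settles the case $l=\mu$. In the other case
(\ref{local}) shows that
$$
\cC_{-1-\mu}(V_\lambda)=(\Delta^{(\mu)})^{-1}\,\cC_\mu(V_\lambda\otimes\sgn).
$$
This identification is equivariant, because $\Delta^{(\mu)}$ is antisymmetric.
The total shift of degree is $(m+1+\mu)\kappa_\lambda-(2\mu+1)N$, which has the
required form by (\ref{kappa}). \qed

\noindent{\bf Proof of Theorem \ref{main}.} If $q$ is not a root of unity, we
apply Theorem \ref{regular} and (\ref{iso}). Let $q$ have order $p$.

If $p>n\mu$, then $q$ is regular for the multiplicity $\mu$. Since
$h_{\lambda'}=h_\lambda$, Theorem \ref{regular} and Proposition \ref{period}
show that every $M_m(V_\lambda)$ has the series (\ref{series}). This gives
(\ref{FeV}).

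Now let $p\le n\mu$. Since $2\mu+1\le p$, the polynomial $\Delta^{(\mu)}_{ij}$
divides $x_i^p-x_j^p$, so all $x_i^p$ belong to $Q_{\mu,q}$. Hence for
$\nu=(n-1,1)$ the module $M_\mu(V_\nu)$ has a nonzero element of degree $p$.
The corresponding series (\ref{series}) starts in degree
$\mu\kappa_\nu+b_\nu=n\mu+1>p$. By Proposition \ref{period} the series of some
$M_m(V_\lambda)$ differs from (\ref{series}). By semicontinuity the series of
every $M_m(V_\lambda)$ is coefficientwise at least (\ref{series}). So the
series of $Q_{m,q}$ differs from (\ref{FeV}). \qed

\noindent{\bf Remark.} Since $\mu\le m$, the exceptional orders do not exceed
$mn$. For $n\ge3$ and $m\ge1$ the order $p=mn$ gives $\mu=m$, so this bound is
attained. For $m=1$ the exceptional orders are $3,4,\dots,n$. In general they
do not form an interval: for $n=3$, $m=4$ they are $3,8,9,10,11,12$. For $n=2$
there are no exceptional values.

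\section{Cohen--Macaulay and Gorenstein properties}

At an exceptional value of $q$ the algebra can still be free over $\Lambda$,
with generators of different degrees. The next theorem says exactly when this
happens.

\begin{theorem}\label{CM}
The algebra $Q_{m,q}$ is not Cohen--Macaulay if $n\ge4$ and $q$ is a root of
unity whose order $p$ satisfies $2\mu+2\le p\le n\mu$. In all other cases it is
Cohen--Macaulay and Gorenstein.
\end{theorem}

\proof We begin with the Cohen--Macaulay property. By Theorem \ref{regular} and
Propositions \ref{descent} and \ref{period}, it remains to decide whether all
the modules $\cC_\mu(V)$ are free when $2\mu+1\le p\le n\mu$. There are three
cases. In them $\Delta_{ij}$ means $\Delta_{ij}^{(\mu)}$.

Let $p=2\mu+1$, so that $\Delta_{ij}=x_i^p-x_j^p$. The module $\cC_0(V)$ is
free by Proposition \ref{descent}. By Lemma \ref{saito} the substitution
$x_i\mapsto x_i^p$ turns its basis into a basis of $\cC_\mu(V)$.

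Let $n=3$ and $2\mu+2\le p\le3\mu$. For one-dimensional $V$ freeness is clear,
so it is enough to consider the permutation module $V=\C^3$. Then
$$
\cC_\mu(V)=\{(F_1,F_2,F_3):\ \Delta_{ij}\mbox{ divides }F_i-F_j\}
$$
is the direct sum of $R$ and the module of syzygies of the vector
${\bf d}=(\Delta_{12},\Delta_{23},\Delta_{31})$. One syzygy is the vector
${\bf g}$ with the entries $(x_i^p-x_j^p)/\Delta_{ij}$. A nonzero common zero
of these entries would give three points of the cycle $\Z/p$ at pairwise
distances greater than $\mu$, which requires $p\ge3\mu+3$. So the entries form
a regular sequence, and exactness of the Koszul complex gives
${\bf d}={\bf g}\times{\bf h}$ for a homogeneous ${\bf h}\in R^3$. Any syzygy
has the form $\alpha{\bf g}+\beta{\bf h}$ with rational $\alpha,\beta$. Taking
its vector products with ${\bf h}$ and ${\bf g}$, we see that $\alpha{\bf d}$
and $\beta{\bf d}$ are polynomial. The entries of ${\bf d}$ are coprime, so
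$\alpha,\beta\in R$. Thus ${\bf g},{\bf h}$ form a basis of the syzygies.

Let $n\ge4$ and $2\mu+2\le p\le n\mu$. We cut the cycle $\Z/p$ into $k$ arcs,
$4\le k\le n$, of lengths at most $\mu$, so that any two adjacent arcs have
total length greater than $\mu$. If $p>3\mu$, take $k=\lceil p/\mu\rceil$ and
the lengths $\mu,\dots,\mu,p-(k-1)\mu$. Otherwise take the lengths
$\mu,1,\mu,p-2\mu-1$. Let $j_1,\dots,j_k$ be the endpoints of the arcs in
cyclic order. Consider a point $x^0$ with $x^0_i=q^{j_i}$ for $i\le k$ and with
generic remaining coordinates, and let $O$ be its local ring.

The polynomial $\Delta_{ij}$ is a unit in $O$ unless $i,j$ are neighbours in
the cyclic order on $\{1,\dots,k\}$. For neighbours it is a unit multiple of
$y_i-y_j$, where $y_i=x_i/x_i^0$. So for the permutation module $V=\C^n$ the
localization of $\cC_\mu(V)$ is the direct sum of $O^{\,n-k+1}$ and the module
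of syzygies of
$$
y_1-y_2,\quad y_2-y_3,\quad\dots,\quad y_k-y_1 .
$$
The quotient of $O$ by these linear forms has projective dimension $k-1\ge3$.
Hence the module of syzygies is not projective, and $\cC_\mu(V)$ is not free.
This is the familiar obstruction to freeness for the arrangement of a
non-chordal graph.

Finally, suppose that $Q=Q_{m,q}$ is free over $\Lambda$ with a basis
$f_1,\dots,f_{n!}$. The map $f\mapsto\sum_ww(f)\otimes w$ identifies $Q$ with
$M_m(\C W)$. By Proposition \ref{descent} and Lemma \ref{saito}, the
determinant of the matrix $(w(f_a))_{w,a}$ is a nonzero constant multiple of
$\Delta^{n!/2}$, where $\Delta=\Delta^{(m)}$. Every antisymmetric element of
$Q$ is divisible by $\Delta$, so
$$
(f,g)=\Alt(fg)/\Delta
$$
is a $\Lambda$-bilinear form on $Q$ with values in $\Lambda$. Its Gram
determinant equals $\pm\det(w(f_a))^2/\Delta^{n!}$, which is a nonzero
constant. Thus the form gives an isomorphism of $Q$-modules between $Q$ and its
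canonical module ${\rm Hom}_\Lambda(Q,\Lambda)$, and $Q$ is Gorenstein. \qed

The smallest algebra without the Cohen--Macaulay property corresponds to $n=4$,
$m=1$, $q=\sqrt{-1}$. For $n=3$ the proof also gives the series at all
exceptional values. For $V=V_{(2,1)}$ the two generators of $\cC_\mu(V)$ have
degrees $p$ and $6\mu+3-p$, so by Propositions \ref{descent} and \ref{period}
the Poincar\'e series of $Q_{m,q}$ equals
$$
\frac{1+2z^{3(m-\mu)+p}+2z^{3(m+\mu+1)-p}+z^{6m+3}}{(1-z)(1-z^2)(1-z^3)} .
$$
We have not computed the series in the cases where the algebra is not
Cohen--Macaulay.

\end{document}
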